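\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\step}[1]{\medskip\noindent #1.\ }

\title{The lower tail of the volume of the Wiener sausage:\\
from the central limit theorem to the Swiss cheese}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W^a(t)$ be the Wiener sausage of radius $a$ in $\R^d$, $d\ge3$, and let $\kappa_a$ be the capacity of the ball of radius $a$. Van den Berg, Bolthausen and den Hollander found the rate function $I^{\kappa_a}$ for downward deviations of $|W^a(t)|$ of order $t$. We extend their theorem to all deviations $\zeta$ that are large compared with the standard deviation:
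\[
-\log P\big(|W^a(t)|\le\kappa_at-\zeta\big)\sim\inf_{0\le y\le\zeta}
\Big[\frac{(\zeta-y)^2}{2\,{\rm Var}|W^a(t)|}+t^{(d-2)/d}I^{\kappa_a}\Big(\kappa_a-\frac yt\Big)\Big],
\]
provided $\limsup\zeta/t<\kappa_a$. This gives the exact constant in the Gaussian regime, in the stretched exponential regime and in the window between them, where a first order transition occurs. The critical dimension $d=4$ is included. We also identify the profile of the conditioned sausage. For $d=4$ it is the square of an extremal function of the Sobolev inequality.
\end{abstract}

\section{Introduction and main results: Theorems \ref{t1}--\ref{t3}}

\subsection{The Wiener sausage}

Throughout, $d\ge3$ and $\beta$ is a Brownian motion in $\R^d$ with generator $\Delta/2$ and $\beta(0)=0$. For $a>0$ put $W^a(t)=\bigcup_{s\le t}B_a(\beta(s))$. The volume of this set grows like $\kappa_at$, where $\kappa_a=2\pi^{d/2}a^{d-2}/\Gamma(\frac{d-2}2)$. Le Gall \cite{LG} proved that, for some $\sigma=\sigma(d,a)>0$,
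\begin{equation}\label{clt}
{\rm Var}|W^a(t)|\sim v_t:=\begin{cases}\sigma^2t\log t&(d=3)\\ \sigma^2t&(d\ge4),\end{cases}
\qquad \frac{|W^a(t)|-E|W^a(t)|}{\sqrt{v_t}}\Longrightarrow\mathcal N(0,1).
\end{equation}
We study the event
\[
\cA=\{|W^a(t)|\le\kappa_at-\zeta\},\qquad \zeta=\zeta(t)\gg\sqrt{v_t}.
\]
Since $E|W^a(t)|=\kappa_at+o(\sqrt{v_t})$ (see (\ref{bdry})), centring at the mean leads to the same results.

\subsection{Earlier results}

Van den Berg, Bolthausen and den Hollander \cite[Theorem 1]{BBH} showed that, for every $b>0$,
\begin{equation}\label{bbh}
\lim_{t\to\infty}t^{-(d-2)/d}\log P(|W^a(t)|\le bt)=-I^{\kappa_a}(b),
\end{equation}
where
\[
I^{\kappa_a}(b)=\inf\Big\{\tfrac12\|\nabla\phi\|_2^2:\ \phi\in H^1(\R^d),\ \|\phi\|_2=1,\ \int(1-e^{-\kappa_a\phi^2})\le b\Big\}.
\]
This function is continuous, and positive on $(0,\kappa_a)$ \cite[Theorem 3]{BBH}. They interpret (\ref{bbh}) as the cost of folding the sausage into a `Swiss cheese' with local density $1-e^{-\kappa_a\phi^2}$. As $b\downarrow0$, their result matches the asymptotics for volumes $o(t)$ that go back to Donsker and Varadhan \cite{DV}. As $b\uparrow\kappa_a$, it does not match (\ref{clt}), an anomaly pointed out in \cite[\S1.5]{BBH}.

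The gap $\sqrt{v_t}\ll\zeta\ll t$ has been studied mainly for the range of a random walk, for which the analogue of (\ref{bbh}) is in \cite{Ph}.
\begin{itemize}
\item For $d=3$, Chen \cite[Theorems 8.5.2, 8.5.3]{Ch} found the exact rates when $\zeta$ is much smaller, or much larger, than $t^{1/2}(\log t)^{3/4}$.
\item For $d\ge5$, Asselah and Schapira \cite{AS} identified a Gaussian regime and a regime in which the rate lies between two constant multiples of $\zeta^{(d-2)/d}$.
\item For $d=4$, the upper and lower bounds on the rate stated in the arXiv version of \cite{AS} differ by a factor $\log(t/\zeta)$. Removing this factor and describing the optimal strategy are posed there as open problems. See also \cite[\S8.7]{Ch} and \cite[\S1.3]{AP}.
\end{itemize}
Path properties of the conditioned walk are given in \cite{AS17,AS}. For a range of deviations of order $t$, Erhard and Poisat \cite{EP} found the limiting profile of a skeleton of the conditioned walk.

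\subsection{The lower tail}

Put $\Psi(u)=e^{-u}-1+u$ and $\cE(\psi)=\|\nabla\psi\|_2^2/2\kappa_a$. By scaling,
\begin{equation}\label{J}
J_t(y):=t^{(d-2)/d}I^{\kappa_a}\Big(\kappa_a-\frac yt\Big)
=\inf\Big\{\cE(\psi):\ \|\psi\|_2^2=\kappa_at,\ \int\Psi(\psi^2)\ge y\Big\}.
\end{equation}
Our main result closes the gap in every dimension $d\ge3$.

\begin{theorem}\label{t1}
Let $d\ge3$ and $a>0$. If $\zeta/\sqrt{v_t}\to\infty$ and $\limsup\zeta/t<\kappa_a$, then
\begin{equation}\label{main}
-\log P(\cA)\sim\inf_{0\le y\le\zeta}\Big[\frac{(\zeta-y)^2}{2v_t}+J_t(y)\Big]\qquad(t\to\infty).
\end{equation}
\end{theorem}

Thus a part $y$ of the missing volume comes from folding, the rest comes from Gaussian fluctuations spread along the path, and the two costs add.

\subsection{The rate function}

For $\zeta\ll t$ the infimum can be made explicit. Define
\[
\begin{array}{lllll}
d=3:&\zeta_*=t^{1/2}(\log t)^{3/4},&\tau=(\zeta^2/t)^{1/3},&\alpha=2/3,&R_0=(t^2/\zeta)^{1/3},\\[3pt]
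d\ge4:&\zeta_*=t^{d/(d+2)},&\tau=\zeta^{(d-2)/d},&\alpha=(d-2)/d,&R_0=\zeta^{1/d}.
\end{array}
\]
By \cite[Theorems 3(i), 4(ii), 5(iii)]{BBH}, if $\zeta\ll t$ then
\begin{equation}\label{Jas}
J_t(y\zeta)\sim c_d\,y^\alpha\tau\quad\text{uniformly for bounded }y>0,
\end{equation}
with
\[
c_3=\frac{\mu_3}{2^{1/3}\kappa_a^{4/3}},\qquad
c_4=\frac{\mu_4}{\sqrt2\,\kappa_a}=\frac2{\sqrt3\,\pi a^2},\qquad
c_d=\frac{\nu_d}{2\kappa_a}\quad(d\ge5).
\]
Here $\mu_3$, $\mu_4$ and $\nu_d$ are the infima of $\|\nabla\psi\|_2^2$, over functions vanishing at infinity, under the constraints $\|\psi\|_2=\|\psi\|_4=1$, $\|\psi\|_4=1$ and $\int\Psi(\psi^2)=1$, respectively. In particular, $\mu_4=8\pi/\sqrt6$ is the Sobolev constant. The regimes are distinguished by
\begin{equation}\label{gamma}
\gamma=\lim_{t\to\infty}\frac{\tau v_t}{\zeta^2}=\sigma^2\lim_{t\to\infty}\Big(\frac{\zeta_*}\zeta\Big)^{2-\alpha}\in[0,\infty].
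\end{equation}

\begin{theorem}\label{t2}
Let $d\ge3$, $a>0$ and $\sqrt{v_t}\ll\zeta\ll t$, and assume that the limit {\rm(\ref{gamma})} exists.
\begin{itemize}
\item[\rm(i)] If $\gamma=\infty$, i.e., $\zeta\ll\zeta_*$, then $-\log P(\cA)\sim\zeta^2/2v_t$.
\item[\rm(ii)] If $0<\gamma<\infty$, then
$\displaystyle-\log P(\cA)\sim\tau\min_{0\le y\le1}\Big[\frac{(1-y)^2}{2\gamma}+c_dy^\alpha\Big]$.
\item[\rm(iii)] If $\gamma=0$, i.e., $\zeta\gg\zeta_*$, then $-\log P(\cA)\sim c_d\tau$.
\end{itemize}
\end{theorem}

In (ii), $y=0$ is a minimiser if and only if $2\gamma c_d\ge y^{1-\alpha}(2-y)$ for all $y\in[0,1]$. This means that $\gamma\ge\gamma_c$, where
\[
\gamma_c=\frac{y_c^{1-\alpha}}{(2-\alpha)c_d},\qquad
y_c=\frac{2(1-\alpha)}{2-\alpha}=\begin{cases}1/2&(d=3)\\4/(d+2)&(d\ge4).\end{cases}
\]
For $\gamma\ne\gamma_c$ the minimiser $y_\gamma$ is unique. It vanishes for $\gamma>\gamma_c$. For $\gamma<\gamma_c$ it is the larger root of $y^{1-\alpha}(1-y)=\alpha\gamma c_d$, and it exceeds $y_c$. We put $y_0=1$. So the folded fraction jumps from $0$ to $y_c$ when $\zeta$ passes a critical multiple of $\zeta_*$.

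\subsection{The conditioned sausage}

For $z\in\R^d$ and $R>0$ define a rescaled sausage by
\[
\cW_{z,R}(dx)=\delta_R^{-1}\,1_{W^a(t)}(z+Rx)\,dx,\qquad\delta_R=(\zeta/R^d)^{1/2}.
\]
For $y>0$ let $\cM(y)$ consist of the measures with the following densities:
\begin{itemize}
\item for $d=3$: $\varphi^2$, where $\varphi$ minimises $\cE$ subject to $\|\varphi\|_2^2=\kappa_a$ and $\frac12\|\varphi\|_4^4=y$;
\item for $d=4$: $\pi^{-1}\sqrt{12y}\,(1+|x|^2)^{-2}$;
\item for $d\ge5$: $1-e^{-\varphi^2}$, where $\varphi$ minimises $\cE$ subject to $\int\Psi(\varphi^2)=y$.
\end{itemize}
Let dist be a metric for vague convergence of locally finite measures.

\begin{theorem}\label{t3}
In the setting of Theorem {\rm\ref{t2}}, let $z$ range over $\R^d$. Let $R=R_0$ if $d\ne4$, and let $R$ range over $(0,\infty)$ if $d=4$. In probability under $P(\,\cdot\mid\cA)$:
\begin{itemize}
\item[\rm(i)] If $0\le\gamma<\gamma_c$, then $\inf_{z,R}{\rm dist}(\cW_{z,R},\cM(y_\gamma))\to0$.
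\item[\rm(ii)] If $\gamma_c<\gamma<\infty$, then $\sup_{z,R}{\rm dist}(\cW_{z,R},0)\to0$.
\end{itemize}
\end{theorem}

\subsection{Comments}

For $d=3$, parts (i) and (iii) of Theorem \ref{t2} are the counterparts of Chen's theorems. For $d\ge5$, part (i) is the counterpart of the Gaussian regime in \cite{AS}. To our knowledge, part (ii), part (iii) for $d\ge4$, and Theorem \ref{t3} have not been obtained before in either setting. The variational problem in (ii) has the same form as for sums of independent variables with stretched exponential tails \cite{Na} and for droplet formation \cite{BCK}. We treat neither lattice walks nor $d=2$. For $d=4$ the proof shows that the scale $R$ in Theorem \ref{t3}(i) is much larger than $\zeta^{1/4}$, but it does not determine this scale.

The proof of (\ref{bbh}) wraps the path around a torus, which fixes one length scale in advance. We use instead a dyadic partition adapted to the sausage, of Calder\'on--Zygmund type, with so few cells that we can sum over all its possible values. In each cell, It\^o's formula shows that the covered fraction $w$ and the occupation density $u$ satisfy $dw=(1-w)\,du$ up to a martingale and small errors. The solution $w=1-e^{-u}$ is the Swiss cheese, and the martingale carries the Gaussian fluctuations.

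Sections 2 and 3 prove Theorem \ref{t2}(ii),(iii). Section 4 deduces Theorems \ref{t2}(i) and \ref{t1}, and Section 5 proves Theorem \ref{t3}.

\section{The upper bound in Theorem \ref{t2}(ii),(iii)}

By Brownian scaling we may take $a=1$. Write $\kappa=\kappa_1$, $W_s=W^1(s)$ and
\[
D_s=\kappa s-|W_s|,
\]
so that $\cA=\{D_t\ge\zeta\}$. In Sections 2, 3 and 5 we assume $\zeta\ll t$ and $\gamma<\infty$. Hence $v_t=O(\zeta^2/\tau)$.

We work along a sequence $t\to\infty$ and pass to subsequences freely. Constants $c,C$ may depend on $d$ and on the sequence, but not on $t$. All error terms $o(\cdot)$ have deterministic bounds. An event is \emph{negligible} if $\tau^{-1}$ times the logarithm of its probability tends to $-\infty$, and `neg' stands for a term of that size.

\subsection{Coarse-graining: Propositions \ref{p1}--\ref{p3}}

\step1 We may assume that one of the following holds.
\begin{itemize}
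\item[] Case I: $\zeta/\zeta_*$ is bounded by a power of $\log t$. Put $L=\log\tau$.
\item[] Case II: $\zeta/\zeta_*$ grows faster than every power of $\log t$. Put $L=\log t$.
\end{itemize}
In both cases $\log\tau\le L$ and every power of $L$ is $o(\tau)$. For $d\ge4$ we have $L\asymp\log\tau\asymp\log t$. Set
\[
p=\frac d{d-2},\qquad m=\tau L,\qquad\theta=\frac\zeta{\tau L^6},\qquad
r=\begin{cases}\sqrt t/\tau&(d=3)\\ \sqrt\theta&(d\ge4).\end{cases}
\]

\step2 A \emph{cube} is a set $Q=\rho(x+[0,1)^d)$, with $x\in\mathbb Z^d$ and with side $\rho=\rho_Q\ge1$ a power of two. Sums over $\rho$ run over powers of two. Fix a power of two $\bar\rho\asymp\tau\sqrt t$ and let $\Lambda=[-\bar\rho,\bar\rho)^d$. A cube is \emph{heavy} if
\[
|W_t\cap Q|>\theta\rho_Q^{d-2},
\]
which forces $\rho_Q>\sqrt\theta$. It is \emph{marked} if $R_0/L\le\rho_Q<2R_0/L$ and it meets $B_{LR_0}(0)$. (Marked cubes are needed only for the lower bound.)

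Start with the $2^d$ cubes of side $\bar\rho$ in $\Lambda$, and repeatedly split into its $2^d$ children any cube that contains a heavy or a marked cube. This gives a partition $\cP$ of $\Lambda$ into \emph{cells}. No cell contains a heavy cube.

Let $\varsigma$ be the uniform probability measure on the unit sphere. Define
\[
A_s(f)=\kappa\int_0^s(\varsigma*f)(\beta(s'))\,ds',\qquad
u_Q(s)=\frac{A_s(1_Q)}{|Q|},\qquad w_Q(s)=\frac{|W_s\cap Q|}{|Q|}.
\]
Let $u$ and $w$ be the functions that equal $u_Q(t)$ and $w_Q(t)$ on each cell $Q$ and vanish off $\Lambda$. Let $\bar u$ be $u$ rounded down to a multiple of $\varepsilon_0=\zeta/(tL)$. Since $\int u\le\kappa t$ and $\Psi'(u)\le u$,
\begin{equation}\label{round}
0\le\int\Psi(u)-\int\Psi(\bar u)\le\kappa\zeta/L,\qquad\|u-\bar u\|_2^2\le\kappa\zeta/L.
\end{equation}
We call $\Xi=(\cP,\bar u)$ the \emph{type} of the path. A Borel function $f$ is \emph{admissible} if $0\le f\le\bar f$, where $\bar f=\tau^4/\sqrt t$ for $d=3$ and $\bar f=1$ for $d\ge4$.

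\step3 We now define the Gaussian part $S$. In Case II put $S=0$ and $\rho_0=4$. In Case I let $b=(\log t)^K$, where $K\ge10$ is fixed and, if $d=3$, so large that $b\ge\tau^{10}$. Choose powers of two $\rho_0,\rho_1$ and a time $T$, with $t/T$ an integer, such that
\begin{equation}\label{scales}
\rho_0\asymp\begin{cases}\sqrt t\,b^{-10}&(d=3)\\ \sqrt b&(d\ge4),\end{cases}
\qquad\rho_1\asymp\rho_0b^4,\qquad T\asymp\rho_0^2b^{12}.
\end{equation}
Then $\rho_1=o(r)$ and $(t/T)v_T\sim v_t$. In both cases $\log(\bar\rho/\rho_0)=O(L)$.

Let $h(x)=1\wedge|x|^{2-d}$. Let $\chi$ be smooth and radial, with $1_{B_{1/2}(0)}\le\chi\le1_{B_1(0)}$, and put $k_0=\chi(\cdot/\rho_0)\nabla h$. Note that $\|k_0\|_1\le C\rho_0$. In Case I, for $iT\le s<(i+1)T$, let
\[
\widehat F_s=(k_0*1_{W[iT,s]})(\beta(s))
\]
if this vector has length at most $b$, and $\widehat F_s=0$ otherwise. Here $W[iT,s]$ is the sausage traced out during $[iT,s]$. Put
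\[
X_i=\int_{iT}^{(i+1)T}\widehat F_s\cdot d\beta(s),\qquad S=\sum_{0\le i<t/T}X_i.
\]
The $X_i$ are i.i.d.\ with mean zero.

\step4 The proof rests on three propositions. In the last two, $f$ and $z$ are deterministic and may depend on $t$.

\begin{proposition}\label{p1}
There is a deterministic set $\cT$ of at most $\exp(L^C)$ types, for each of which $\Psi'(\bar u)=1-e^{-\bar u}$ is admissible, such that outside a negligible event
\[
\Xi\in\cT,\qquad D_t=\int\Psi(\bar u)+S+o(\zeta),\qquad\|w-\Psi'(\bar u)\|_2^2=o(\zeta).
\]
\end{proposition}

\begin{proposition}\label{p2}
If $\gamma=0$, then $S=o(\zeta)$ outside a negligible event. If $\gamma>0$, $f$ is admissible and $z=O(\zeta)$, then for all fixed $x\ge0$ and $\varepsilon>0$,
\begin{align}
P(S\ge x\zeta,\ A_t(f)\ge z)&\le e^{-\tau x^2/2\gamma+o(\tau)}P(A_t(f)\ge z-\varepsilon\zeta)+{\rm neg},\label{indup}\\
P(S\ge x\zeta,\ A_t(f)\ge z-\varepsilon\zeta)&\ge e^{-\tau x^2/2\gamma+o(\tau)}P(A_t(f)\ge z)-{\rm neg}.\label{indlow}
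\end{align}
\end{proposition}

\begin{proposition}\label{p3}
Let $f$ be admissible, and suppose that $P(A_t(f)\ge z)\ge e^{-k\tau+o(\tau)}$ for a constant $k$. Then there are $\psi=\psi_t\in H^1(\R^d)$ with
\[
\|\psi\|_2^2=\kappa t,\qquad\cE(\psi)\le k\tau+o(\tau),\qquad\int f\psi^2\ge z-o(\zeta).
\]
\end{proposition}

Proposition \ref{p1} is proved in Sections 2.2--2.4, and the other two in Sections 2.5 and 2.6. They are combined in Section 2.7.

\subsection{Density estimates}

Define the measure $N(U)=|W_t\cap U|+\int_0^t1_U(\beta(s))\,ds$. For $g\ge0$ put
\[
[g]=\sup_y\int g(x)|x-y|^{2-d}dx,
\]
and note that $[1_{B_\rho(x)}]\le C\rho^2$. The first lemma is the usual Kac--Khas'minskii estimate.

\begin{lemma}\label{kac}
For all $g\ge0$ and $n\ge1$, $E[(\int g\,dN)^n]\le n!\,(C[g])^n$.
\end{lemma}

\begin{proof}
From any point of the closed unit ball around $x$, the probability of hitting the closed unit ball around $x'$ is at most $C|x-x'|^{2-d}$. By the strong Markov property, the probability that the balls around $x_1,\dots,x_n$ are hit in this order is at most $\prod_iC|x_i-x_{i-1}|^{2-d}$, where $x_0=0$. Sum over the $n!$ orders and integrate, to get the bound for $\int_{W_t}g$. The Markov property gives the same bound for $\int_0^tg(\beta(s))\,ds$.
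\end{proof}

Put $\ell_\rho=\log(2\bar\rho/\rho)$. Let $n_\rho(y)$ be the largest value of $N(Q)/|Q|$ in the block of $5^d$ cubes of side $\rho$ centred at the one containing $y$. The next lemma is a variant of an estimate of Asselah and Schapira \cite{AS}, and the idea of thinning the family of cubes is theirs.

\begin{lemma}\label{dens}
There are a constant $C_0$ and an event $\Omega_0$ with negligible complement on which $\sup_{s\le t}|\beta(s)|\le\bar\rho/2$, $|W_t|\le Ct$, and the following hold for all sides $1\le\rho\le\bar\rho$.
\begin{itemize}
\item[\rm(a)] Every cube $Q$ of side $\rho$ has $N(Q)\le C(\ell_\rho+m)\rho^2$.
\item[\rm(b)] If $\eta\ge\eta_\rho:=C_0\ell_\rho\rho^{2-d}$, then the cubes of side $\rho$ with $N(Q)\ge\eta|Q|$ have total volume at most $C(m/\eta)^p$, and
\[
|\{s\le t:n_\rho(\beta(s))\ge\eta\}|\le Cm^p\eta^{1-p}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
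1. The bound on $\beta$ fails with probability at most $Ce^{-c\tau^2}$. The bound on $|W_t|$ fails with probability at most $e^{-t}$, by subadditivity and $Ee^{|W_1|}<\infty$ (see \cite[\S2.2]{BBH}).

\step2 List the $M=e^{d\ell_\rho}$ cubes of side $\rho$ in $\Lambda$ so that those lying in any given larger cube are consecutive. Given $k$ of them, keep every $j$-th one, starting with the first, where $j=\lceil k^{2/d}\rceil$. This leaves $k'=\lceil k/j\rceil\ge\frac12k^{1/p}$ cubes. At most $1+(2^{id}\wedge k)/j$ of them lie in any cube of side $2^i\rho$. Hence their union $U$ satisfies
\[
[1_U]\le C\rho^2\sum_{i\ge0}2^{i(2-d)}\Big(1+\frac{2^{id}\wedge k}j\Big)\le C\rho^2.
\]
By Lemma \ref{kac} and a union bound over $U$, the probability that some $k$ cubes of side $\rho$ in $\Lambda$ all have $N(Q)\ge z\rho^2$ is at most $2M^{k'}e^{-ck'z}$. For $z=C_1(\ell_\rho+mk^{-1/p})$, with $C_1$ large, this is at most $2M^{-2}e^{-m}$. Sum over $k\le M$ and over $\rho$. With probability at least $1-Ce^{-m}$, for all $\rho$ and $k$, the $k$-th largest value of $N(Q)$ is at most $C_1(\ell_\rho+mk^{-1/p})\rho^2$. This gives (a) and, with $C_0=2C_1$, the volume bound in (b).

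\step3 Summing the volume bound over the levels $2^i\eta$, $i\ge0$, shows that the cubes with $N(Q)\ge\eta|Q|$ have total $N$-mass at most $Cm^p\eta^{1-p}$. Each cube in $\{n_\rho\ge\eta\}$ has in its block such a cube of at least the same mass. So $N(\{n_\rho\ge\eta\})$ is at most $5^d$ times larger.
\end{proof}

\begin{lemma}\label{cells}
On $\Omega_0$ there are at most $L^C$ cells. Every cell $Q$ has $\rho_Q\ge r/2$ and
\begin{equation}\label{pot}
\|h*1_{W_t\cap Q}\|_\infty+w_Q(t)\|h*1_Q\|_\infty\le CL\theta.
\end{equation}
\end{lemma}

\begin{proof}
1. Let $a_\rho$ be the maximum of $\rho^{2-d}|W_t\cap Q|$ over cubes of side $\rho$. For $d\ge4$ we use $a_\rho\le\rho^2$ to get $\sum_{\rho\le r}a_\rho\le C\theta$. For $d=3$ we have $\theta=\sqrt{t\tau}L^{-6}$, and Lemma \ref{dens}(a) gives $\sum_{\rho\le r}a_\rho\le Cmr=o(\theta)$. In either case heavy cubes have side at least $r$. So do marked cubes, and therefore cells have side at least $r/2$.

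There are $O(L)$ scales between $r$ and $\bar\rho$. Decompose $h$ into dyadic shells. The scales below $r$ contribute $O(\theta)$ to $h*1_{W_t\cap Q}$ in total. So does each scale between $r$ and $\rho_Q$, and so do all larger scales together, because $Q$ contains no heavy cube. Also $h*1_Q\le C\rho_Q^2$ and $w_Q(t)\le\theta\rho_Q^{-2}$. This proves (\ref{pot}).

\step2 Suppose that there is a heavy cube of side $\rho$. For $d=3$, the bound $|W_t|\le Ct$ gives $\rho\le Ct/\theta$, so $\theta/\rho\ge c\tau L^{-12}\gg\ell_\rho$. For $d\ge4$, $\theta\gg\ell_\rho$. So Lemma \ref{dens}(b) applies with $\eta=\theta\rho^{-2}$, and the number of heavy cubes of side $\rho$ is at most
\[
C(m/\theta)^p\rho^{2p-d}\le
\begin{cases}C(mt/\theta^2)^3&(d=3)\\ Cm^p\theta^{-d/2}&(d\ge4).\end{cases}
\]
Both bounds are at most $L^C$. There are $O(L^{2d})$ marked cubes, and each heavy or marked cube has $O(L)$ ancestors in $\Lambda$. Hence at most $L^C$ cubes are split.
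\end{proof}

Let $\cT$ be the set of pairs $(\cP,\bar u)$ with at most $L^C$ cells, all of side at least $r/2$, and with $\bar u\le\kappa t(2/r)^d$. There are at most $\tau^C$ choices for each cell and for each value of $\bar u$. So $|\cT|\le\exp(L^C)$, with a larger $C$, and $\Xi\in\cT$ on $\Omega_0$. For $d=3$ we have $\bar u\le C\tau^3/\sqrt t$, so $\Psi'(\bar u)$ is admissible in all dimensions.

\subsection{A martingale identity}

\step1 We first derive a formula of Tanaka--Rosen type (compare \cite{Yor}) for the sausage. Let $Q$ be a bounded Borel set. Since $\frac12\Delta h=-\kappa\varsigma$, It\^o's formula, justified by mollification, gives
\begin{equation}\label{ito}
d\,(h*1_Q)(\beta(s))=(\nabla h*1_Q)(\beta(s))\cdot d\beta(s)-dA_s(1_Q).
\end{equation}
For $|x|\ne1$, stopping $h(\beta(s)-x)$ when $\beta$ hits $B_1(x)$ gives, almost surely,
\[
1_{W_s}(x)+1_{W_s^c}(x)h(\beta(s)-x)=h(x)+\int_0^s1_{W_{s'}^c}(x)\nabla h(\beta(s')-x)\cdot d\beta(s').
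\]
Integrate over $x\in Q$, using the stochastic Fubini theorem, and subtract the result from the integrated form of (\ref{ito}). This yields
\begin{equation}\label{tanaka}
A_s(1_Q)-|W_s\cap Q|=\int_0^s(\nabla h*1_{W_{s'}\cap Q})(\beta(s'))\cdot d\beta(s')-(h*1_{W_s\cap Q})(\beta(s)).
\end{equation}
Letting $Q\uparrow\R^d$, we obtain
\begin{equation}\label{global}
D_s=\int_0^s(\nabla h*1_{W_{s'}})(\beta(s'))\cdot d\beta(s')-(h*1_{W_s})(\beta(s)).
\end{equation}
By time reversal, $(h*1_{W_s})(\beta(s))$ has the law of $\int_{W_s}h$. Use Lemma \ref{kac} inside $B_{\sqrt s}(0)$ and $E|W_s|^2\le Cs^2$ outside. The $L^2(P)$-norm is then $O(\sqrt s)$ for $d=3$ and $O(\log s)$ for $d\ge4$. Thus, as $s\to\infty$,
\begin{equation}\label{bdry}
E\big[(h*1_{W_s})(\beta(s))^2\big]=o(v_s),\qquad ED_s=o(\sqrt{v_s}).
\end{equation}

\step2 Fix a deterministic $\xi=(\cP,\bar u)\in\cT$ and signs $\iota\in\{-1,0,1\}^{\cP}$. Define the adapted processes
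\[
\omega_Q(s)=e^{u_Q(s)-\bar u_Q},\qquad g_{Q,s}=(1_{W_s}-w_Q(s))1_Q,\qquad
F_s=\sum_{Q\in\cP}\iota_Q\,\omega_Q(s)\,(\nabla h*g_{Q,s})(\beta(s)).
\]
On $\{\Xi=\xi\}$ we have $0\le\omega_Q(s)\le e^{\varepsilon_0}\le2$ for $s\le t$. Put $H=1-e^{-u}-w$.

\begin{lemma}\label{ode}
On $\Omega_0\cap\{\Xi=\xi\}$, uniformly in $\xi$ and $\iota$,
\[
\sum_{Q\in\cP}\iota_Q\int_QH=\int_0^tF_s\cdot d\beta(s)+o(\zeta).
\]
\end{lemma}

\begin{proof}
Let $U_Q(s)=(h*g_{Q,s})(\beta(s))$. The functions $u_Q$ and $w_Q$ are continuous and nondecreasing. Apply (\ref{ito}) and the product rule to $w_Q\,(h*1_Q)(\beta)$, and combine the result with (\ref{tanaka}). This gives
\[
|Q|\big[(1-w_Q)\,du_Q-dw_Q\big]=(\nabla h*g_{Q,s})(\beta)\cdot d\beta-dU_Q-(h*1_Q)(\beta)\,dw_Q.
\]
Multiply by $\omega_Q$ and integrate over $[0,t]$. By (\ref{pot}) and integration by parts, the last two terms contribute $O(L\theta)$. The left side is $|Q|\,d[(1-w_Q)\omega_Q]$, which integrates to
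\[
\omega_Q(t)\int_QH+e^{-\bar u_Q}|W_0\cap Q|.
\]
Now multiply by $\iota_Q$ and sum over the cells. We have $|\omega_Q(t)-1|\le2\varepsilon_0$ and $\|H\|_1\le\kappa t+|W_t|\le Ct$. So the total error is $O(L^C\theta+\varepsilon_0t+1)=o(\zeta)$.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

We estimate the bracket of the martingale in Lemma \ref{ode}. The pathwise bounds below hold on $\Omega_0\cap\{\Xi=\xi\}$, uniformly in $\xi$ and $\iota$. Put
\[
F^0_s=\sum_Q\iota_Q\,\omega_Q(s)\,(k_0*1_{W_s\cap Q})(\beta(s)),\qquad
\bar n_\rho=n_\rho\wedge1,\qquad e_\rho=\min\big\{\rho\bar n_\rho,\sqrt{\theta\bar n_\rho}\big\}.
\]

\step1 We claim that
\begin{equation}\label{point}
|F_s-F_s^0|\le C\sum_{\rho_0<\rho\le\bar\rho}e_\rho(\beta(s))+C\tau^{-2}.
\end{equation}
Write $\nabla h=k_0+\sum_{\rho_0<\rho\le\bar\rho}k_\rho+k_\infty$, where $k_\rho=[\chi(\cdot/\rho)-\chi(2\cdot/\rho)]\nabla h$. The kernel $k_\rho$ vanishes outside $B_\rho(0)$, and $|k_\rho|\le C\rho^{1-d}$, $|\nabla k_\rho|\le C\rho^{-d}$. The kernel $k_\infty$ contributes at most $C\bar\rho^{-2}|W_t|\le C\tau^{-2}$. Fix $\rho$ and $y=\beta(s)$, and consider the cells that meet $B_\rho(y)$.

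The cells with $\rho_Q\le\rho$ lie in the block around $y$. Since $\int g_{Q,s}=0$, each contributes at most $C\rho^{-d}|Q|\rho_Qw_Q(s)$. Since $Q$ is not heavy, $\rho_Qw_Q\le\min\{\rho w_Q,\sqrt{\theta w_Q}\}$. This bound is concave in $w_Q$, so by Jensen's inequality these cells contribute at most $Ce_\rho(y)$ in total.

There are at most $3^d$ cells with $\rho_Q>\rho$. For each of them, the term $1_{W_s\cap Q}$ contributes at most $C\rho\min\{\bar n_\rho(y),\theta\rho^{-2}\}\le Ce_\rho(y)$, because $Q$ contains no heavy cube. The term $w_Q1_Q$ contributes at most
\[
C\rho\,w_Q(s)\le C(\rho/\rho_Q)\,e_{\rho_Q}(y).
\]
The last bound also applies to the kernel $k_0$, with $\rho=\rho_0$. Summation over $\rho$ gives (\ref{point}).

\step2 When $n_\rho<\eta_\rho$ we have $e_\rho^2\le CL^2\rho^{6-2d}$. At the remaining times we use $e_\rho^2\le\theta\bar n_\rho$. By Lemma \ref{dens}(b), with $\eta$ running over $2^i\eta_\rho$, $i\ge0$,
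\[
\int_0^t\big(\bar n_\rho1_{\{n_\rho\ge\eta_\rho\}}\big)(\beta(s))\,ds
\le C\sum_\eta(\eta\wedge1)\min\{t,m^p\eta^{1-p}\}\le C\zeta L^3.
\]
Indeed, for $d=3$ the sum is at most $C\sqrt{tm^3}=C\zeta L^{3/2}$. For $d\ge4$ we have $1<p\le2$, and the sum is at most $CLm^p=C\zeta L^{1+p}$. There are $O(L)$ scales in (\ref{point}), so by Cauchy--Schwarz
\begin{equation}\label{far}
\int_0^t|F_s-F^0_s|^2ds\le CL^4\rho_0^{6-2d}\,t+CL^5\theta\zeta+o(t)=o(\zeta^2/\tau).
\end{equation}
To check the last step, note that $L^5\theta\zeta=\zeta^2/(\tau L)$. In Case II, $L^4t=o(\zeta^2/\tau)$ by (\ref{gamma}). In Case I the first term is $o(v_t)$, because $L\asymp\log\log t$ for $d=3$ and $\rho_0\gg L^2$ for $d\ge4$.

In Case II, $F^0$ is bounded. Hence
\begin{equation}\label{caseII}
\int_0^t|F_s|^2ds=o(\zeta^2/\tau)\qquad\text{for every }\iota.
\end{equation}

\step3 In this step and the next we are in Case I. We have $|k_0|*1_{W_t}\le b$ everywhere. For $d\ge4$ this follows from $\|k_0\|_1\le C\rho_0$. For $d=3$, Lemma \ref{dens}(a) gives the bound $C(\log t+m)\log t$. So the truncation in $\widehat F$ is inactive, and $|F^0_s|\le2b$.

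Put $\eta_*=1/(\rho_0b^3)$. Call a time $s$ \emph{bad} if $n_\rho(\beta(s))\ge\eta_*$ for some $\rho\in[\rho_1,\bar\rho]$, and \emph{good} otherwise. For these $\rho$ we have $\eta_*\ge\eta_\rho$. By Lemma \ref{dens}(b), the bad times have measure at most
\begin{equation}\label{bad}
CLm^p\eta_*^{1-p}\le tb^{-3}.
\end{equation}
Here the left side is $O(Lm^3tb^{-14})$ for $d=3$, and at most $t^{d/(d+2)}(\log t)^C$ for $d\ge4$.

Call a cell $Q$ \emph{dense} if $N(3Q)\ge3^d\eta_*|Q|$, where $3Q$ is the concentric box of triple side. A cell that is not dense has $u_Q(t),w_Q(t)\le C\eta_*$, and hence $|\omega_Q(s)-1|\le C\eta_*$. At a good time $s$, the ball $B_{\rho_0}(\beta(s))$ meets no dense cell. With (\ref{far}) and (\ref{bad}) this gives
\begin{equation}\label{signs}
\int_0^t|F_s|^2ds=\begin{cases}O(b^2\zeta^2/\tau)&\text{for every }\iota,\\
o(\zeta^2/\tau)&\text{if }\iota\text{ is supported on dense cells}.\end{cases}
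\end{equation}

\step4 Now take $\iota\equiv1$. Let $V_i$ be the union of the sets $W_{iT}\cap Q$ over the cubes $Q$ of side $\rho_1$ with $|W_{iT}\cap Q|<\eta_*|Q|$. This set is known at time $iT$. For $iT\le s<(i+1)T$ put
\[
Y_s=b\wedge(|k_0|*1_{V_i})(\beta(s)).
\]
If $s$ is good, then $V_i$ and $W_{iT}$ coincide in $B_{\rho_0}(\beta(s))$. Since $0\le1_{W_s}-1_{W[iT,s]}\le1_{W_{iT}}$, it follows that
\begin{equation}\label{good}
|F^0_s-\widehat F_s|\le C\eta_*\rho_0+Y_s=o(1)+Y_s.
\end{equation}

Let $Z_i=\int_{iT}^{(i+1)T}Y_s\,ds\in[0,bT]$, let $(\mathcal F_s)$ be the Brownian filtration, and let $p_s$ be the heat kernel. For $s\ge\rho_1^2$ we have $p_s*1_{V_i}\le C\eta_*$. Therefore
\[
E[Z_i\mid\mathcal F_{iT}]\le b\rho_1^2+CT\rho_0\eta_*\le CTb^{-3},\qquad
E[e^{Z_i/bT}\mid\mathcal F_{iT}]\le\exp(Cb^{-4}).
\]
Hence $P(\sum_iZ_i>tb^{-2})\le\exp[-t/(2Tb^3)]$, which is negligible by (\ref{scales}). We remove this event, which does not depend on $\xi$, from $\Omega_0$. Then $\int_0^tY_s^2ds\le t/b$. Combining this with (\ref{far}), (\ref{bad}) and (\ref{good}), we get
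\begin{equation}\label{caseI}
\int_0^t|F_s-\widehat F_s|^2ds=o(\zeta^2/\tau)\qquad\text{for }\iota\equiv1.
\end{equation}

\step5 A continuous martingale $M$ with $M_0=0$ satisfies $P(|M_t|\ge x,\langle M\rangle_t\le v)\le2e^{-x^2/2v}$. We apply this to each of the $e^{o(\tau)}$ deterministic pairs $(\xi,\iota)$ and take a union bound. The following conclusions then hold outside a negligible event.

First take $\iota\equiv1$. Lemma \ref{ode} with (\ref{caseII}) or (\ref{caseI}) gives $\int H=S+o(\zeta)$. On $\Omega_0$,
\[
D_t=\int(u-w)=\int\Psi(u)+\int H.
\]
By (\ref{round}), this proves the formula for $D_t$.

Next take $\iota$ to be the sign of $H$. In Case II we get $\|H\|_2^2\le\|H\|_1=o(\zeta)$. In Case I, the first line of (\ref{signs}) gives $\|H\|_1\le b^2\zeta$. Restricting $\iota$ to the dense cells, we see from the second line that the integral of $|H|$ over these cells is $o(\zeta)$. On the other cells $|H|\le C\eta_*$. So $\|H\|_2^2\le o(\zeta)+C\eta_*b^2\zeta=o(\zeta)$. By (\ref{round}), this proves the last claim of Proposition \ref{p1}. \qed

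\subsection{Proof of Proposition \ref{p2}}

In Case II we have $\gamma=0$ and $S=0$, so assume Case I.

\begin{lemma}\label{var}
$EX_0^2\sim v_T$ and $E\big(E[X_0\mid\beta(T)]^2\big)=o(v_T)$.
\end{lemma}

\begin{proof}
1. We first show that $E(X_0-D_T)^2=o(v_T)$. By (\ref{global}) and (\ref{bdry}), it is enough to show that $(\nabla h*1_{W_s})(\beta(s))-\widehat F_s$ has $L^2(P)$-norm $o(\sqrt{v_T/T})$, uniformly in $s<T$. We use time reversal and Lemma \ref{kac}.

The part of $\nabla h-k_0$ inside $B_{\sqrt T}(0)$ contributes at most $C\sum_{\rho_0\le\rho\le2\sqrt T}\rho^{3-d}$. This is $O(\log\log t)$ for $d=3$ and $o(1)$ for $d\ge4$. The part outside contributes $O(T^{(3-d)/2})$. Finally, $(k_0*1_{W_s})(\beta(s))$ has fourth moment $O(\log^4t)$, so the truncation at $b$ contributes $O(b^{-1}\log^2t)=o(1)$. This proves the claim, and with (\ref{clt}) it gives $EX_0^2\sim v_T$.

\step2 Fix $n$. Split $[0,T]$ into $n$ equal intervals, and let $D^{(1)},\dots,D^{(n)}$ be the corresponding copies of $D_{T/n}$. The variable $(D_T-\sum_iD^{(i)})/\sqrt{v_T}$ is nonnegative, and its mean tends to zero by (\ref{bdry}). Its square is uniformly integrable, by the two statements in (\ref{clt}). So it tends to zero in $L^2(P)$.

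The conditional mean of $D^{(i)}$, given the increment of $\beta$ over the $i$-th interval, is an even function of that increment. Its Hermite expansion therefore has no term of degree one. Conditioning on $\beta(T)$ multiplies the norm of the term of degree $j$ by $n^{-j/2}$. Thus $E[D^{(i)}\mid\beta(T)]$ has variance at most $n^{-2}{\rm Var}D_{T/n}$. By the triangle inequality,
\[
\limsup v_T^{-1}E\big(E[D_T\mid\beta(T)]^2\big)\le1/n.
\]
Let $n\to\infty$ and use Step 1.
\end{proof}

\step1 Let $\cG$ be generated by $\beta(iT)$, $0\le i\le t/T$. Fix $\lambda'\in\R$ and put $\lambda=\lambda'\tau/\zeta$. Then $\lambda^2v_t/\tau\to\gamma\lambda'^2$, so $\lambda^2t=O(\tau)$, and $\lambda b^3\sqrt T\to0$ by (\ref{scales}). Since $|\widehat F|\le b$, the variable $X_0/(b\sqrt T)$ has uniformly Gaussian tails. By Jensen's inequality, $E[e^{\lambda X_0}\mid\cG]$ and its inverse are bounded in every $L^k(P)$. A Taylor expansion gives, for each fixed $q\in\R$,
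\[
\log E\big(E[e^{\lambda X_0}\mid\cG]^q\big)
=\frac q2\lambda^2EX_0^2+\frac{q(q-1)}2\lambda^2E\big(E[X_0\mid\cG]^2\big)+O(|\lambda|^3b^3T^{3/2}).
\]
The variable $\Pi=E[e^{\lambda S}\mid\cG]$ is a product of $t/T$ independent copies of $E[e^{\lambda X_0}\mid\cG]$. So by Lemma \ref{var},
\begin{equation}\label{Pi}
\tau^{-1}\log E\,\Pi^q\to q\gamma\lambda'^2/2.
\end{equation}
For $\gamma=0$, the case $q=1$ and Chebyshev's inequality prove the proposition. Now let $\gamma>0$.

\step2 Let $B\in\cG$ with $P(B)\ge e^{-C\tau}$. For $q>1$, H\"older's inequality gives
\[
P(B)^{1/q}(E\,\Pi^{-q})^{-1/q}\le E[e^{\lambda S}\mid B]\le P(B)^{-1/q}(E\,\Pi^q)^{1/q}.
\]
Let $t\to\infty$ and then $q\to\infty$. By (\ref{Pi}), $\tau^{-1}\log E[e^{\lambda S}\mid B]\to\gamma\lambda'^2/2$. The G\"artner--Ellis theorem yields
\begin{equation}\label{cond}
P(S\ge x\zeta\mid B)=e^{-\tau x^2/2\gamma+o(\tau)}\qquad(x\ge0).
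\end{equation}

\step3 Given $\cG$, $A_t(f)$ is a sum of independent variables with values in $[0,\kappa\bar fT]$, and $\bar fT=o(\zeta/\tau)$. Put $\bar A=E[A_t(f)\mid\cG]$. By Bernstein's inequality, $\{|A_t(f)-\bar A|>\varepsilon'(\zeta+\bar A)\}$ is negligible for every $\varepsilon'>0$. Since $z=O(\zeta)$, the event $B=\{\bar A\ge z-\varepsilon\zeta/2\}$ satisfies
\[
\{A_t(f)\ge z\}\subset B\subset\{A_t(f)\ge z-\varepsilon\zeta\}
\]
up to negligible events. If $B$ is negligible, then (\ref{indup}) and (\ref{indlow}) are trivial. Otherwise they follow, along subsequences, from (\ref{cond}). \qed

\subsection{Proof of Proposition \ref{p3}}

Suppose that the claim fails. Then there is an $\varepsilon>0$ such that, along a subsequence, every $\psi$ with $\|\psi\|_2^2=\kappa t$ satisfies $\cE(\psi)\ge(k+\varepsilon)\tau$ or $\int f\psi^2\le z-\varepsilon\zeta$. With $\lambda_0=(k+\varepsilon)\tau/(\varepsilon\zeta)$, this implies
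\[
\max_{0\le\lambda\le\lambda_0}\Big[\cE(\psi)+\lambda\Big(z-\int f\psi^2\Big)\Big]\ge(k+\varepsilon)\tau.
\]
We may restrict to $\psi\ge0$. The bracket is affine in $\lambda$ and convex in $\psi^2$, and $\lambda$ ranges over a compact interval. By the minimax theorem \cite{Fan}, a single $\lambda\in[0,\lambda_0]$ works for all $\psi$.

Therefore the top of the spectrum of $\frac12\Delta+\lambda\kappa f$, which is nonnegative, is at most $[\lambda z-(k+\varepsilon)\tau]/t$. The same holds with $\varsigma*f$ in place of $f$, because the top of the spectrum is a convex and translation invariant function of the potential.

Choose $t_0=t\tau^{-C}$ so small that $\lambda_0\kappa\bar ft_0\le1$. The Feynman--Kac formula on $[t_0,t]$ and Cauchy--Schwarz give
\[
E\big[e^{\lambda A_t(f)};\beta(t)\in\Lambda\big]\le e\,\|p_{t_0}\|_2\,|\Lambda|^{1/2}e^{\lambda z-(k+\varepsilon)\tau}\le\tau^Ce^{\lambda z-(k+\varepsilon)\tau}.
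\]
Hence $P(A_t(f)\ge z)\le\tau^Ce^{-(k+\varepsilon)\tau}+{\rm neg}$, contrary to the assumption. \qed

\subsection{Completion of the upper bound}

Put $G(x)=0$ for $x\le0$ and $G(x)=x^2/2\gamma\in(0,\infty]$ for $x>0$. Theorem \ref{t2}(ii),(iii) asserts that $-\tau^{-1}\log P(\cA)$ tends to
\[
\Gamma=\min_{y\ge0}\,[G(1-y)+c_dy^\alpha].
\]

\begin{lemma}\label{type}
Let $\xi=(\cP,\bar u)\in\cT$ satisfy $P(\cA,\,\Xi=\xi)\ge e^{-k\tau+o(\tau)}$ for a constant $k$. Along a subsequence, $\zeta^{-1}\int\Psi(\bar u)$ has a finite limit $y$, and there are $\psi$ with
\begin{equation}\label{psi}
\|\psi\|_2^2=\kappa t,\qquad\cE(\psi)\le[k-G(1-y)]\tau+o(\tau),\qquad\int\Psi'(\bar u)(\psi^2-\bar u)\ge-o(\zeta).
\end{equation}
Moreover, $G(1-y)+c_dy^\alpha\le k$.
\end{lemma}

\begin{proof}
Put $f=\Psi'(\bar u)$ and $z=\int f\bar u$. On $\{\Xi=\xi\}$ we have $A_t(f)=\int fu\ge z$. So Proposition \ref{p3} gives (\ref{psi}) without the term $G(1-y)$. By convexity, the last inequality in (\ref{psi}) implies
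\begin{equation}\label{conv}
\int\Psi(\psi^2)\ge\int\Psi(\bar u)-o(\zeta).
\end{equation}
By (\ref{J}) and (\ref{Jas}), $\zeta^{-1}\int\Psi(\bar u)$ is therefore bounded, and we may assume that it converges to some $y$. Since $u\Psi'(u)\le2\Psi(u)$, also $z=O(\zeta)$.

If $y\ge1$, then (\ref{psi}) is proved. If $y<1$, let $0<\varepsilon<1-y$. By Proposition \ref{p1}, $S\ge(1-y-\varepsilon)\zeta$ on $\cA\cap\{\Xi=\xi\}$, up to a negligible event. So $\gamma>0$, and by (\ref{indup}),
\[
P(A_t(f)\ge z-\varepsilon\zeta)\ge\exp\big(-[k-G(1-y-\varepsilon)]\tau+o(\tau)\big).
\]
Apply Proposition \ref{p3} again and let $\varepsilon\downarrow0$ slowly, to get (\ref{psi}). The last claim follows from (\ref{psi}), (\ref{conv}) and (\ref{Jas}).
\end{proof}

Suppose that $P(\cA)\ge e^{-k\tau}$ along a subsequence. Since $|\cT|=e^{o(\tau)}$, the most likely type satisfies the hypothesis of Lemma \ref{type}. Hence $k\ge\Gamma$, and so $P(\cA)\le e^{-\Gamma\tau+o(\tau)}$.

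\section{The lower bound in Theorem \ref{t2}(ii),(iii)}

\step1 Put $\Psi_3(u)=u^2/2$, and $\Psi_d=\Psi$ for $d\ge4$. Fix $y>0$ and $\varepsilon>0$. By the definition of $c_d$, scaling and density, there is a $\varphi\in C_c^\infty(\R^d)$ with
\[
\int\Psi_d(\varphi^2)>y,\qquad\cE(\varphi)\le c_dy^\alpha+\varepsilon,\qquad\|\varphi\|_2^2=\kappa\ \text{ if }d=3.
\]
For $d=4$, first arrange that $\frac12\int\varphi^4>y$. Then replace $\varphi$ by $s\varphi(s\,\cdot)$ with $s$ small, which changes neither $\cE(\varphi)$ nor $\|\varphi\|_4$.

Let $\delta=\delta_{R_0}$, which equals $\zeta/t$ for $d=3$ and $1$ for $d\ge4$. Note that $\delta R_0^{d-2}=\tau$. Let $\hat u$ be obtained by averaging $\delta\varphi^2(\cdot/R_0)$ over each marked cube. For large $t$ these cubes cover its support. Put $f=\Psi'(\hat u)$, $z=\int f\hat u$ and $\Phi=\Psi_d'(\varphi^2)$. Then $f$ is admissible and constant on every cell. For large $t$,
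\begin{equation}\label{test}
f=\delta[\Phi(\cdot/R_0)+o(1)]\ \text{ uniformly},\qquad z=\zeta\int\Phi\varphi^2+o(\zeta),\qquad\int\Psi(\hat u)\ge y\zeta.
\end{equation}
By convexity, $\int\Psi(u)\ge y\zeta+A_t(f)-z$. So by Proposition \ref{p1} and (\ref{round}), outside a negligible event,
\begin{equation}\label{lowD}
D_t\ge y\zeta+A_t(f)-z+S-o(\zeta).
\end{equation}

\step2 Let $t'=\delta R_0^d\|\varphi\|_2^2/\kappa$, which is at most $t$. Apply the Donsker--Varadhan lower bound \cite{DV3} to the Brownian motion $R_0^{-1}\beta(R_0^2\,\cdot)$ up to time $t'/R_0^2=\tau\|\varphi\|_2^2/\kappa$. Its normalised occupation measure lies in any given weak neighbourhood of $\varphi^2dx/\|\varphi\|_2^2$ with probability at least $e^{-\tau\cE(\varphi)+o(\tau)}$. Since $A_t(f)\ge A_{t'}(f)$ and $\kappa t'\delta=\zeta\|\varphi\|_2^2$, (\ref{test}) gives
\[
P(A_t(f)\ge z-\varepsilon\zeta)\ge\exp\big(-(c_dy^\alpha+\varepsilon)\tau+o(\tau)\big).
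\]

\step3 If $\gamma=0$, take $y=1+2\varepsilon$ and use $S=o(\zeta)$ in (\ref{lowD}). If $\gamma>0$, take any $y\in(0,1]$ and use (\ref{indlow}), with $z-\varepsilon\zeta$ in place of $z$ and with $x=1-y+3\varepsilon$. Letting $\varepsilon\downarrow0$ and optimising over $y$, we obtain $P(\cA)\ge e^{-\Gamma\tau+o(\tau)}$. This completes the proof of Theorem \ref{t2}(ii),(iii). \qed

\section{The Gaussian regime and the proof of Theorem \ref{t1}}

\subsection{Proof of Theorem \ref{t2}(i)}

Let $q(t,\zeta)=-\log P(D_t\ge\zeta)$. Since volume is subadditive and Brownian increments are independent,
\begin{equation}\label{sub}
q(nt,n\zeta)\le n\,q(t,\zeta)\qquad(n=1,2,\dots).
\end{equation}

\step1 Fix $x>0$ so small that $\sigma^2x^{\alpha-2}>\gamma_c$. Since $\zeta\ll\zeta_*(t)$, there are integers $n=n(t)\to\infty$ with $n\zeta\sim x\zeta_*(nt)$. For $d=3$ they satisfy $n\le C\log^{3/2}(nt)$, so $v_{nt}\sim nv_t$ in all dimensions. Theorem \ref{t2}(ii) applies to the pair $(nt,n\zeta)$, with minimiser $y=0$. By (\ref{sub}),
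\[
q(t,\zeta)\ge\frac{q(nt,n\zeta)}n\sim\frac{n\zeta^2}{2v_{nt}}\sim\frac{\zeta^2}{2v_t}.
\]

\step2 Now fix a large $x$ and let $n=\lfloor\zeta^2/(x^2v_t)\rfloor$. Then $n\to\infty$, $t/n\to\infty$, $v_{t/n}\sim v_t/n$ and $\zeta/n\sim x\sqrt{v_{t/n}}$. By (\ref{sub}), (\ref{clt}) and (\ref{bdry}),
\[
q(t,\zeta)\le n\,q(t/n,\zeta/n)\sim\frac{\zeta^2}{v_t}\cdot\frac{-\log P(\mathcal N(0,1)\ge x)}{x^2}.
\]
The last factor tends to $\frac12$ as $x\to\infty$. \qed

\subsection{Proof of Theorem \ref{t1}}

We may assume that $\zeta/t$ converges and that the limit (\ref{gamma}) exists. Suppose first that $\zeta/t\to c\in(0,\kappa)$. Since $t^2/v_t\gg t^{(d-2)/d}$ and $I^\kappa$ is continuous, the infimum in (\ref{main}) is asymptotic to $t^{(d-2)/d}I^\kappa(\kappa-c)$. The claim then follows from (\ref{bbh}).

Suppose next that $\zeta\ll t$. If $\gamma<\infty$, the infimum is asymptotic to $\Gamma\tau$ by (\ref{Jas}). If $\gamma=\infty$, then (\ref{Jas}) gives $J_t(y)\ge c\tau y/\zeta\ge\zeta y/v_t$ for $0\le y\le\zeta$ and large $t$, so the infimum equals $\zeta^2/2v_t$. In both cases the claim follows from Theorem \ref{t2}. \qed

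\section{Proof of Theorem \ref{t3}}

\step1 Call $\xi\in\cT$ \emph{likely} if $P(\Xi=\xi\mid\cA)\ge e^{-\sqrt\tau}$. Recall that $|\cT|\le\exp(L^C)$ and $P(\cA)\ge e^{-C\tau}$. So, with conditional probability tending to one, $\Xi$ is likely and the conclusions of Proposition \ref{p1} and Lemma \ref{dens} hold. Take any sequence of paths with these properties. It is enough to prove the asserted convergence along a subsequence.

Lemma \ref{type} applies with $k=\Gamma$. It gives $y=y_\gamma$ and functions $\psi\ge0$ satisfying (\ref{psi}), so that $\cE(\psi)\le c_dy^\alpha\tau+o(\tau)$. By (\ref{Jas}) and (\ref{conv}),
\begin{equation}\label{sat}
\int\Psi(\psi^2)=y\zeta+o(\zeta).
\end{equation}
Since $0\le\Psi''\le1$ on $[0,\infty)$,
\[
\Psi(x)-\Psi(x')-\Psi'(x')(x-x')\ge\tfrac12[\Psi'(x)-\Psi'(x')]^2\qquad(x,x'\ge0).
\]
Integrate this with $x=\psi^2$, first for $x'=\bar u$ and then for $x'=0$. Using (\ref{psi}), (\ref{sat}) and Proposition \ref{p1}, we find
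\begin{equation}\label{L2}
\|w-\Psi'(\psi^2)\|_2^2=o(\zeta),\qquad\|w\|_2^2\le2y\zeta+o(\zeta).
\end{equation}

\step2 Let $\phi$ be Lipschitz with compact support, and put $\phi_{z,R}=\phi((\cdot-z)/R)$. Every $R$ allowed in the theorem satisfies $\delta_RR^2=\zeta/\tau=L^6\theta$. We estimate $\int\phi_{z,R}(1_{W_t}-w)$ as in Step 1 of Section 2.4.

Only boundedly many cells of side greater than $R$ meet the support of $\phi_{z,R}$. They contain no heavy cube, so they contribute at most $C\theta R^{d-2}=CL^{-6}\delta_RR^d$. By H\"older's inequality and (\ref{L2}), the other cells meeting the support contribute at most
\[
C\sum_Q\frac{\rho_Q}Rw_Q(t)|Q|\le\frac{C\sqrt\theta}R\int_{B_{CR}(z)}\sqrt w
\le\frac{C\sqrt\theta}R\,R^{3d/4}\zeta^{1/4}=CL^{-3}\delta_RR^d.
\]
Since $\delta_RR^d=(\zeta R^d)^{1/2}$, (\ref{L2}) and Cauchy--Schwarz give, uniformly in $z$ and $R$,
\begin{equation}\label{profile}
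\int\phi\,d\cW_{z,R}=\frac1{\delta_RR^d}\int\phi_{z,R}\,w+o(1)
=\int\phi\,\delta_R^{-1}\Psi'(\delta_R\varphi_t^2)+o(1),
\end{equation}
where $\varphi_t=\delta_R^{-1/2}\psi(z+R\,\cdot)$. If $\gamma>\gamma_c$, then $y=0$ and the middle expression is $o(1)$ by (\ref{L2}). This proves (ii).

\step3 Let $\gamma<\gamma_c$, so that $y>0$. We have
\begin{equation}\label{minseq}
\cE(\varphi_t)\le c_dy^\alpha+o(1),\qquad\int\delta_R^{-2}\Psi(\delta_R\varphi_t^2)\to y.
\end{equation}

For $d\ge5$ we have $\delta_R=1$. Up to a dilation by $1+o(1)$, $(\varphi_t)$ is a minimising sequence for the problem defining $\cM(y)$. The function $\Psi(x^2)/|x|^{2d/(d-2)}$ tends to zero at $0$ and at $\infty$. By Brezis and Lieb \cite{BL}, a subsequence of suitable translates therefore converges in $L^2_{\rm loc}$ to a minimiser.

For $d=3$ we have $\|\varphi_t\|_2^2=\kappa$ and $\delta_R\to0$. Since $\Psi(x)\le x^2/2$, (\ref{minseq}) shows that $\frac12\|\varphi_t\|_4^4\to y$ and that $(\varphi_t)$ is an optimising sequence for the Gagliardo--Nirenberg inequality. By Lions \cite{L1}, a subsequence of suitable translates converges in $H^1$ to a minimiser.

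For $d=4$, in the same way, $\frac12\|\varphi_t\|_4^4\to y$ and $(\varphi_t)$ is an optimising sequence for the Sobolev inequality. Such sequences are relatively compact in $L^4$ modulo translations and dilations \cite{L2}. Modulo the same symmetries, the optimisers are the multiples of $(1+|x|^2)^{-1}$ \cite{Ta,LL}. So we can choose $z$ and $R$ such that $\varphi_t\to\varphi$ in $L^4$, where $\varphi^2=\pi^{-1}\sqrt{12y}\,(1+|x|^2)^{-2}$. For $x>0$, the quantity $\delta^{-2}\Psi(\delta x)$ is decreasing in $\delta$ and strictly less than $x^2/2$. Since $\frac12\int\varphi^4=y$, (\ref{minseq}) forces $\delta_R\to0$.

In each case $\delta_R^{-1}\Psi'(\delta_R\varphi_t^2)$ converges in $L^1_{\rm loc}$ to the density of an element of $\cM(y)$. By (\ref{profile}), this proves (i). \qed

\end{document}
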